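\documentclass[12pt]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Estimation of entropy in high dimension with confidence:\\ a log-Sobolev inequality suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that a logarithmic Sobolev inequality removes the curse of dimensionality from entropy estimation. Suppose that a distribution on $\R^d$ has log-Sobolev constant at most $K$ and Fisher information at most $Jd$. Then its Shannon entropy can be estimated to within $\eps d$, with confidence $1-\alpha$, from $d^{\Gamma}\log(2/\alpha)$ samples, where $\Gamma$ depends only on $\eps$ and $KJ$. No convexity, parametric form or graphical structure is assumed. The result rests on a representation theorem: every distribution satisfying a log-Sobolev inequality is within Wasserstein distance $\eps\sqrt{Kd}$ of a Lipschitz image of a Gaussian vector, and the Lipschitz constant does not depend on the dimension. Consequently the distribution itself can be learned to this accuracy from polynomially many samples, even when it is singular. Lower bounds show that neither hypothesis of the entropy theorem can be dropped and that $\Gamma$ must grow as $\eps\to0$. We apply the results to mutual information, to structure discovery and to the entropy of discrete random vectors.
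\end{abstract}

\section{Introduction}

The Shannon entropy $H(f)=-\int f\log f$ of a multivariate density is used to measure dependence, to select graphical models and to estimate intrinsic dimension. In most of these applications $f$ is unknown and the number $d$ of variables is large. Sricharan, Raich and Hero \cite{SRH} derived the bias, variance and limit law of $k$-nearest neighbor ($k$-NN) plug-in estimators, so that an entropy estimate could be reported together with a confidence interval. When $M$ samples are used for density estimation, their bias contains a term of order $(k/M)^{2/d}$. As they observe, the sample size needed to hold this term fixed is geometric in the dimension.

We ask when a number of samples \emph{polynomial} in $d$ is enough. Entropy is an extensive quantity, so we seek an error of $\eps d$, that is, an accurate estimate of the entropy per coordinate. We will see that this is the right scale: on the classes considered here, no fixed polynomial sample size gives error $o(d)$. Smoothness alone does not answer the question, since there are families of analytic densities that require $e^{cd}$ samples. The answer given in this paper is that a logarithmic Sobolev inequality (LSI) is enough, together with a mild condition that rules out entropy hidden at arbitrarily fine scales.

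The LSI is a standard dimension-free assumption in probability and in the theory of sampling. It allows non-convex potentials, unknown supports, latent variables and data on manifolds, and it does not come with any parametrization of the distribution. We show that it nevertheless forces one. Up to a small error per coordinate, every such distribution is the image of a Gaussian vector under a Lipschitz map, and hence under a polynomial map of bounded degree. Our estimator selects one of these polynomial maps from the data and reports the entropy of the resulting law after Gaussian smoothing.

The results concern the information in the sample. The estimator performs an exhaustive search, and our bound on the exponent of $d$ is very large, of the form $\exp(\eps^{-C})$. We do not propose it as a practical algorithm.

\subsection{Previous work}

For fixed $d$ and $n\to\infty$ samples, the rates of \cite{SRH} were improved by ensemble methods \cite{SWH} and by weighted nearest neighbor estimators \cite{BSY}. Minimax rates over smoothness classes were obtained in \cite{HJWW}. For growing $d$, sharp results are available in the Gaussian model \cite{CLZ}, but the known nonparametric results are largely negative. Even the entropy of $X+Z$, with $Z$ a Gaussian noise of known variance, requires exponentially many samples in general \cite{GGNP}; see also \cite{MS}, and \cite{WY} for discrete distributions. Under convexity assumptions, learning in total variation requires exponentially many samples \cite{KDR}, and polynomially many points do not determine a volume up to a constant factor \cite{Eld}.

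On the positive side, Bizeul and Klartag \cite{BK} use low-degree polynomials to learn Lipschitz regression functions from polynomially many samples under suitable log-concave designs. The Hermite truncation used below is the same classical device. Koehler, Heckett and Risteski \cite{KHR} relate the LSI to the efficiency of score matching over a given family of models. In contrast, we are given no family. To our knowledge, no bound of the form $e^{o(d)}$ was previously known for learning the distribution, or estimating its entropy, over the whole log-Sobolev class.

Lipschitz maps from the Gaussian are known to exist for strongly log-concave targets \cite{Caf} and for log-Lipschitz perturbations of the Gaussian \cite{FMS,Gw}, and such maps are a usual way to prove an LSI. Theorem~\ref{thm:rep} is an approximate converse that holds for all targets. It is similar in spirit to the results of ergodic theory that relate concentration to codings of independent sequences \cite{MSh,Aus}, although there is no stationarity here and the proof is different.

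The proof uses several known ideas: the Lasry--Lions regularization \cite{LL}; the choice of a generic noise level, as in \cite{EM}; the proximal Gibbs sampler \cite{LST} and its entropy contraction \cite{CCSW}; minimum distance selection \cite{Yat}; and the Wasserstein continuity of smoothed entropy \cite{PW}. The main new step is Lemma~\ref{lem:reg}. It lets us run the sampler on a smooth substitute for the target, even though the substitute is not known to satisfy an LSI.

\subsection{Organization}

Section~\ref{sec:prel} defines the class of distributions and the estimator. Section~\ref{sec:main} states the main results, and Section~\ref{sec:size} gives lower bounds and a comparison with $k$-NN estimators. Mutual information and structure discovery are treated in Section~\ref{sec:mi}, and discrete data in Section~\ref{sec:disc}. Section~\ref{sec:conc} concludes. Complete proofs of the theorems are in the appendices.

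\subsubsection*{Notation}
We write $H$ for entropy, $D(\cdot\|\cdot)$ for relative entropy, $I(\cdot\,;\cdot)$ for mutual information, $\cJ(f)=\int|\nabla\log f|^2f$ for Fisher information, and $W_1,W_2$ for the Euclidean Wasserstein distances. A measure is identified with its density when it has one. The letter $Z$ denotes a standard Gaussian vector independent of everything else. If $X\sim\mu$, then $\mu_t$ is the law of $X+\sqrt t\,Z$. The letters $C,c$ denote positive universal constants whose values may change. With the same convention we put
\[
\Gamma(x)=\exp(x^{-C}),\qquad 0<x\le 1/2 .
\]

\section{Preliminaries}\label{sec:prel}

For $F\ge0$ let $\Ent_\mu F=\E_\mu[F\log F]-\E_\mu F\log\E_\mu F$. We denote by $\cP_d(K)$ the set of probability measures $\mu$ on $\R^d$ such that
\begin{equation}\label{eq:lsi}
\Ent_\mu(\phi^2)\le 2K\int|\nabla\phi|^2\,d\mu
\end{equation}
for all smooth bounded $\phi$ with bounded gradient. We observe i.i.d.\ samples $X_1,\dots,X_n$ from an unknown $\mu\in\cP_d(K)$, and $K$ is known. Dividing the data by $\sqrt K$ reduces the problem to $K=1$ and shifts entropies by a known amount. We therefore describe the estimator for $K=1$.

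\subsection{The plug-in estimator}

Fix $\zeta\in(0,1/2]$. Let $\Lambda=\Lambda(\zeta)$ be the integer in Theorem~\ref{thm:rep} below, and set
\[
m=\Lambda d,\qquad k=\lceil\Lambda^2/\zeta^2\rceil,\qquad R=\zeta^{-1/3}.
\]
Give the space of polynomial maps $P:\R^m\to\R^d$ of degree at most $k$ the norm $\|P\|=(\E|P(Z)|^2)^{1/2}$. Let $P_1,\dots,P_L$ be a maximal $\zeta\sqrt d$-separated subset of the ball $\{\|P\|\le2\sqrt d\}$. Let $\Pi$ be the Euclidean projection of $\R^d$ onto the centered ball of radius $R\sqrt d$. The \emph{candidates} are the laws $\nu^i$ of $\Pi P_i(Z)$, for $i=1,\dots,L$.

For each pair $(j,l)$ fix a $1$-Lipschitz function $f_{jl}$ with $\int f_{jl}\,d(\nu^j-\nu^l)=W_1(\nu^j,\nu^l)$. Let $\bar X$ be the sample mean, and let $\hat\imath$ be the first minimizer of
\begin{equation}\label{eq:crit}
\Delta(i)=\max_{j,l}\Big|\int f_{jl}\,d\nu^i-\frac1n\sum_{a=1}^n f_{jl}(X_a-\bar X)\Big| .
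\end{equation}
The estimate $\hat\mu$ of $\mu$ is the translate of $\nu^{\hat\im{}}$ by $\bar X$, where $\nu^{\hat\im{}}$ denotes the selected candidate. The entropy estimate at noise level $t>0$ is
\[
\hat H_t=H(\hat\mu_t).
\]

\section{Main results}\label{sec:main}

\subsection{Assumptions}

\noindent$(\mathcal A.1)$: $\mu\in\cP_d(K)$.

\smallskip\noindent$(\mathcal A.2)$: $\mu$ has a density with finite entropy, and $H(\mu_t)-H(\mu)\le Bd\sqrt t$ for all $t>0$.

\smallskip
Assumption $(\mathcal A.1)$ holds for strongly log-concave measures. It is preserved, with dimension-free constants, by products, marginals, bounded perturbations of the log-density and Lipschitz maps \cite{BGL}. Assumption $(\mathcal A.2)$ holds with $B=\sqrt J$ whenever $\cJ(\mu)\le Jd$; see (F3) in Appendix~\ref{app:facts}. It also permits sharp boundaries, as for the uniform law on a cube. It is used only to pass from $H(\mu_t)$ to $H(\mu)$.

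\subsection{Representation by Lipschitz maps}

\begin{theorem}\label{thm:rep}
For each $\eps\in(0,1/2]$ there is an integer $\Lambda(\eps)\le\exp(C\eps^{-24})$ with the following property. For every $d\ge1$ and every $\mu\in\cP_d(K)$ there is a $\Lambda\sqrt K$-Lipschitz map $F:\R^{\Lambda d}\to\R^d$ such that
\[
W_2\big(\operatorname{Law}F(Z),\mu\big)\le\eps\sqrt{Kd}.
\]
\end{theorem}

The proof is in Appendices~\ref{app:reg} and~\ref{app:chain}; we describe the idea here. Let $p=\mu_t$ for a small $t$. By the LSI, a Gibbs sampler for $p$ with step variance $r$ forgets its starting point at a rate of order $r$ per step. Its steps need not be Lipschitz functions of the noise, because $\nabla^2\log p$ can have very large eigenvalues. We therefore run the sampler, with $r=\eta/2$, on a substitute $q$ whose log-density has Hessian bounded by $1/\eta$. Its steps are Lipschitz, but it forgets its starting point only up to an error of order $D(q\|p)/\eta$. The obvious bound $D(q\|p)=O(\eta d)$ is thus of no use. We improve this bound by an arbitrarily small factor, by choosing a noise level $t$ at which the Fisher information is nearly constant.

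Conversely, a $\Lambda$-Lipschitz image of a standard Gaussian belongs to $\cP_d(\Lambda^2)$. So, up to an arbitrarily small error per coordinate, the log-Sobolev measures and the Lipschitz images of Gaussians are the same class. The error cannot be removed, even for $d=1$. The density proportional to $|x|^{1/2}e^{-x^2}$ satisfies an LSI by the criterion of \cite{BG}. It vanishes at its median, so it violates the isoperimetric inequality that every Lipschitz image of a Gaussian inherits.

\subsection{Estimation error and confidence intervals}

In the next two theorems $d\ge2$ and $\eps,\alpha\in(0,1/2]$. The tuning parameter $\zeta$ depends only on the argument of $\Gamma$ in each statement.

\begin{theorem}\label{thm:learn}
Assume $(\mathcal A.1)$. If $n\ge d^{\Gamma(\eps)}\log(2/\alpha)$, then with probability at least $1-\alpha$,
\[
W_2(\hat\mu,\mu)\le\eps\sqrt{Kd}.
\]
\end{theorem}

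\begin{theorem}\label{thm:ent}
\textup{(a)} Assume $(\mathcal A.1)$ and let $0<t\le K$. If $n\ge d^{\Gamma(\eps t/K)}\log(2/\alpha)$, then
\[
\Pr\big(|\hat H_t-H(\mu_t)|\le\eps d\big)\ge1-\alpha .
\]
\textup{(b)} Assume $(\mathcal A.1)$ and $(\mathcal A.2)$, and let $t=\min\{K,\eps^2/(4B^2)\}$. If
\[
n\ge d^{\,\Gamma(\eps^3/(1+KB^2))}\log(2/\alpha),
\]
then $[\hat H_t-\eps d,\ \hat H_t+\eps d]$ contains $H(\mu)$ with probability at least $1-\alpha$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:est}. The coverage statement holds for finite samples and uniformly over the class.

Theorem~\ref{thm:learn} and part (a) do not require $\mu$ to have a density. In particular they give estimates of the Gaussian channel information
\[
I(X;X+\sqrt tZ)=H(\mu_t)-\tfrac d2\log(2\pi et)
\]
for data on a manifold. The decrease of this quantity between two noise levels measures intrinsic dimension at that resolution, in the same way as the two-bandwidth statistic of \cite[Section 9]{SRH}.

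\section{Analysis of sample size}\label{sec:size}

For a class of densities on $\R^d$, let $n^*(\eps,d)$ be the least sample size for which some estimator has $|\hat H-H(\mu)|\le\eps d$ with probability at least $2/3$ for every $\mu$ in the class.

\subsection{Lower bounds}

\begin{theorem}\label{thm:low}
\textup{(a)} For the class $\{\mu\in\cP_d(4):\cJ(\mu)\le2d\}$, every integer $k\ge3$ and all $d\ge d_0(k)$,
\[
n^*(ck^{-4},d)>d^{(k-2)/2}.
\]
\textup{(b)} For the class $\{\nu_1:\nu\text{ is a law on }\{-1,1\}^d\}$, whose members are analytic and satisfy $(\mathcal A.2)$ with $B=1$, we have $n^*(c,d)\ge e^{cd}$ for all large $d$.

\noindent\textup{(c)} For the class of all densities in $\cP_d(3)$, we have $n^*(c,d)=\infty$ for every $d$.
\end{theorem}

The proof is in Appendix~\ref{app:low}. Parts (b) and (c) show that neither assumption can be dropped. They follow from the usual birthday argument (compare \cite{GGNP,MS}) and are included for completeness. Part (a) and Theorem~\ref{thm:ent} show that on the class in (a), for all small $\eps$,
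\begin{equation}\label{eq:gap}
c\,\eps^{-1/4}\le\liminf_{d\to\infty}\frac{\log n^*(\eps,d)}{\log d}\le\limsup_{d\to\infty}\frac{\log n^*(\eps,d)}{\log d}\le\exp(\eps^{-C}).
\end{equation}

\subsection{Comparison with $k$-NN estimators}

Let $\mu$ be standard Gaussian and $n=e^{o(d)}$. By a union bound, all distances between sample points equal $(1+o(1))\sqrt{2d}$ with probability tending to one. The unit ball has log-volume $\frac d2\log(2\pi e/d)+o(d)$. Hence, for every $k\ge2$, each $k$-NN density estimate at a sample point equals $(4\pi e)^{-d/2}e^{o(d)}$. The boundary correction of \cite{SRH} only exchanges these values between sample points. The $k$-NN plug-in estimate of entropy is therefore $\frac d2\log(4\pi e)+o(d)$, which is too large by $\frac d2\log2+o(d)$. Nearest neighbor plug-in estimators thus need exponentially many samples already for the simplest member of our class.

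\section{Mutual information and structure discovery}\label{sec:mi}

For $S\subseteq\{1,\dots,d\}$ write $\mu^S$ for the marginal of $\mu$ on the coordinates in $S$. A single fit $\hat\mu$ serves for all marginals at once.

\begin{corollary}\label{cor:mi}
In the setting of Theorem~\ref{thm:ent}\textup{(b)}, with probability at least $1-\alpha$, every family $S_1,\dots,S_r$ of disjoint sets of coordinates satisfies
\[
\Big|\sum_jH(\hat\mu_t^{S_j})-\sum_jH(\mu^{S_j})\Big|\le\eps d .
\]
\end{corollary}

\begin{proof}
Restricting an optimal coupling to each block gives
\[
W_2\big(\textstyle\bigotimes_j\hat\mu^{S_j},\bigotimes_j\mu^{S_j}\big)\le W_2(\hat\mu,\mu).
\]
On the event used to prove Theorem~\ref{thm:ent}(b), inequality \eqref{eq:entcont} therefore bounds the difference between $\sum_jH(\hat\mu_t^{S_j})$ and $\sum_jH(\mu_t^{S_j})$ by $\eps d/2$. Put $Y=X+\sqrt tZ$. The blocks $Z_{S_j}$ are independent, so
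\[
0\le\sum_j\big[H(\mu_t^{S_j})-H(\mu^{S_j})\big]=\sum_jI(Z_{S_j};Y_{S_j})\le I(Z;Y)=H(\mu_t)-H(\mu)\le\eps d/2.\qedhere
\]
\end{proof}

It follows that the mutual information between any two disjoint blocks of coordinates is estimated to within $2\eps d$. Mutual informations of order $d$ can thus be certified from polynomially many samples. Without assumptions, lower confidence bounds on mutual information are limited to $O(\log n)$ \cite{MS}.

For a partition of the coordinates, $\sum_jH(\mu^{S_j})$ is the cross-entropy of the corresponding disjoint factor graph in \cite[Section 8]{SRH}. Minimize its estimate over any collection of partitions. The selected factor graph then has Kullback--Leibler divergence from $\mu$ within $2\eps d$ of the best in the collection, whatever the sizes of the factors.

\section{Application to discrete data}\label{sec:disc}

A law $\mu$ on $\{1,\dots,A\}^d$ satisfies \emph{approximate tensorization of entropy} with constant $K$ if, for all $F\ge0$,
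\begin{equation}\label{eq:at}
\Ent_\mu F\le K\sum_{i=1}^d\E\big[\Ent(F(X)\mid X_{-i})\big],
\end{equation}
where $X_{-i}$ is $X$ with its $i$th coordinate removed. This is a standard discrete analogue of the LSI, known to hold for many weakly dependent systems \cite{CMT,CLV}. We assume no graph and no bound on the order of the interactions.

\begin{corollary}
For all $A,K,\eps$ there is $\Gamma_0<\infty$ with the following property. For every $d\ge2$, the discrete Shannon entropy of any law satisfying \eqref{eq:at} can be estimated to within $\eps d$, with confidence $1-\alpha$, from $d^{\Gamma_0}\log(2/\alpha)$ samples.
\end{corollary}

\begin{proof}
Add Gaussian noise to the data, obtaining samples of $Y=X+\sqrt tZ$. By rounding and Fano's inequality we can choose $t=t(A,\eps)>0$ so that $H(X\mid Y)\le\sum_iH(X_i\mid Y_i)\le\eps d/2$. Since
\[
H(X)=H(Y)-\tfrac d2\log(2\pi et)+H(X\mid Y),
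\]
it suffices to estimate $H(Y)$ to within $\eps d/2$. The Fisher information of $Y$ is at most $d/t$. By Theorem~\ref{thm:ent}(b), it remains to show that $Y$ satisfies an LSI with a constant independent of $d$.

There is $K_1=K_1(A,t)$ such that $\nu_t\in\cP_1(K_1)$ for every law $\nu$ on $[1,A]$ \cite{CCN}. Let $F=\phi^2$ and $\bar F(x)=\E F(x+\sqrt tZ)$. Then
\[
\Ent F(Y)=\E\big[\Ent(F(Y)\mid X)\big]+\Ent_\mu\bar F .
\]
The first term is at most $2t\,\E|\nabla\phi(Y)|^2$ by the Gaussian LSI. Apply \eqref{eq:at} to the second term. The functional $\Ent$ is convex and does not increase under conditional expectation, so
\[
\E\big[\Ent(\bar F(X)\mid X_{-i})\big]\le\E\big[\Ent(F(Y)\mid X_{-i},Z_{-i})\big]\le2K_1\E\,\partial_i\phi(Y)^2 .
\]
Thus the law of $Y$ belongs to $\cP_d(t+KK_1)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

A log-Sobolev inequality makes a distribution learnable, per coordinate, from polynomially many samples. Under a mild regularity condition the same is true of its entropy and its mutual informations, with finite-sample confidence intervals. The reason is that all such distributions are approximately Lipschitz images of Gaussians.

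Three questions are left open. We do not know the true growth of the exponent in \eqref{eq:gap}. We do not know whether a Poincar\'e inequality, or Gaussian concentration of Lipschitz functions, can replace the LSI. Finally, it would be useful to find large subclasses on which the estimator can be computed quickly. The cryptographic examples of \cite{CLLM} suggest that this should not be expected on the whole class.

\appendix

\section{Standard inequalities}\label{app:facts}

\noindent\textbf{(F1)} \cite[Chapter 5]{BGL}. Let $X\sim\mu\in\cP_d(K)$. Then $\operatorname{Cov}X\preceq KI$, and $\E e^{\lambda(f(X)-\E f(X))}\le e^{K\lambda^2/2}$ for every $1$-Lipschitz $f$. Products preserve the constant $K$, a $\Lambda$-Lipschitz map multiplies it by at most $\Lambda^2$, and $\mu_t\in\cP_d(K+t)$. Multiplying $\mu$ by a density with values in $[a,b]$ multiplies $K$ by at most $b/a$. In particular, if $K=1$ and $\E X=0$, then $\E|X|^2\le d$ and $\E|X|^4\le Cd^2$.

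\smallskip\noindent\textbf{(F2)} Let $p\in\cP_d(K)$ be a smooth positive density. For every law $\nu$ and every $r>0$,
\[
W_2^2(\nu,p)\le2K\,D(\nu\|p),\qquad D(\nu_r\|p_r)\le\frac K{K+r}\,D(\nu\|p).
\]
The first inequality is the Otto--Villani theorem \cite{OV}. For the second see \cite{CCSW,KO}.

\smallskip\noindent\textbf{(F3)} (de Bruijn's identity; see \cite{Bar}.) Let $\nu$ have finite second moment and finite entropy. Then
\[
H(\nu_s)-H(\nu)=\tfrac12\int_0^s\cJ(\nu_r)\,dr .
\]
For every $\nu$, the function $r\mapsto\cJ(\nu_r)$ is nonincreasing and is at most $\min\{\cJ(\nu),d/r\}$. If $\cJ(\nu)\le Jd$, then $\cJ(\nu_r)\le d\sqrt{J/r}$, which gives $(\mathcal A.2)$ with $B=\sqrt J$.

\smallskip\noindent\textbf{(F4)} \cite[Proposition 2]{PW}. For every law $\nu$ with finite first moment,
\[
|\nabla\log\nu_t(y)|\le\Big(3|y|+4\int|x|\,d\nu\Big)\Big/t .
\]
Let $\nu,\rho,\rho'$ be laws in dimension at most $d$ with second moments at most $Cd$. Integrate this bound along the segments of an optimal coupling and use Cauchy--Schwarz to get
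\begin{equation}\label{eq:cross}
\Big|\int\log\nu_t\,d(\rho-\rho')\Big|\le\frac{C\sqrt d}{t}\,W_2(\rho,\rho').
\end{equation}
Now $H(\rho_t)\le-\int\log\rho'_t\,d\rho_t$ and $W_2(\rho_t,\rho'_t)\le W_2(\rho,\rho')$. By symmetry, for $t\le1$,
\begin{equation}\label{eq:entcont}
|H(\rho_t)-H(\rho'_t)|\le\frac{C\sqrt d}{t}\,W_2(\rho,\rho').
\end{equation}

\smallskip\noindent\textbf{(F5)} \cite[Theorem 1]{DK}. Let $\pi\propto e^{-U}$ on $\R^d$ with $aI\preceq\nabla^2U\preceq bI$ and $a>0$. Let
\[
\xi_{i}=\xi_{i-1}-h\nabla U(\xi_{i-1})+\sqrt{2h}\,Z_i,\qquad h\le 2/(a+b),
\]
where $\xi_0$ is the minimizer of $U$. Then
\[
W_2(\operatorname{Law}\xi_M,\pi)\le(1-ah)^M\sqrt{d/a}+1.65\,(b/a)\sqrt{hd}.
\]
Here we have used $a\int|x-\xi_0|^2d\pi\le\int\langle\nabla U(x),x-\xi_0\rangle\,d\pi=d$ to bound the initial distance.

\section{A smooth substitute for the smoothed density}\label{app:reg}

\begin{lemma}\label{lem:reg}
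Let $\mu\in\cP_d(1)$ be centered. Let $\tau=1/\ell$ for an integer $\ell\ge2$, and let $\eta=\tau^{11}$. There are $t\in[\tau,2\tau]$ and a smooth positive density $q$ such that, with $p=\mu_t$,
\[
\sup_x\|\nabla^2\log q(x)\|_{\rm op}\le\frac1\eta,\qquad\int|x|^2q(x)\,dx\le Cd,\qquad D(q\|p)\le C\tau\eta d .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the noise level.} Put $s=\tau^3$ and divide $[\tau,2\tau]$ into $\ell^2$ intervals of length $s$. By (F3), the function $r\mapsto\cJ(\mu_r)$ decreases by at most $d/\tau=\ell d$ over $[\tau,2\tau]$. So one of these intervals, say $[t,t+s]$, satisfies
\begin{equation}\label{eq:flat}
\cJ(p)-\cJ(p_s)\le\tau d,\qquad p=\mu_t .
\end{equation}
By (F1), $p\in\cP_d(2)$ and $p$ has second moment at most $2d$.

\emph{Step 2: the substitute.} Let $u=\log p$. For $X\sim\mu$ we have
\[
\nabla^2u(y)=t^{-2}\operatorname{Cov}(X\mid X+\sqrt tZ=y)-t^{-1}I\succeq-t^{-1}I.
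\]
Put $a=\eta/t\le\tau^{10}$ and define
\[
w(y)=\min_x\Big\{u(x)+\frac{|y-x|^2}{2\eta}\Big\}.
\]
The function being minimized has Hessian at least $(1-a)I/\eta$. Its minimizer $x=x(y)$ is therefore unique and solves $y=x+\eta\nabla u(x)$. It is a smooth function of $y$, by the inverse function theorem. Differentiating,
\[
\nabla w(y)=\nabla u(x)=\frac{y-x}\eta,\qquad\nabla^2w(y)=\nabla^2u(x)\big(I+\eta\nabla^2u(x)\big)^{-1}.
\]
The eigenvalues of $\nabla^2w$ lie in $[-1/(t-\eta),1/\eta]$, so $\|\nabla^2w\|_{\rm op}\le1/\eta$. We claim that
\begin{equation}\label{eq:sandwich}
\frac{\eta(1-a)}2\,|\nabla w(y)|^2\le u(y)-w(y)\le\frac\eta{2(1-a)}\,|\nabla u(y)|^2 .
\end{equation}
For the left inequality, use
\[
u(y)\ge u(x)+\langle\nabla u(x),y-x\rangle-\frac{|y-x|^2}{2t},
\]
together with $y-x=\eta\nabla w(y)$ and $w(y)=u(x)+\frac\eta2|\nabla w(y)|^2$. For the right inequality, note that for every $v$
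\[
u(y+v)+\frac{|v|^2}{2\eta}\ge u(y)+\langle\nabla u(y),v\rangle+\frac{1-a}{2\eta}|v|^2,
\]
and minimize both sides over $v$.

Let $\mathcal Z=\int e^w$, which lies in $(0,1]$ since $w\le u$. Define $q=e^w/\mathcal Z$. By Jensen's inequality and the right side of \eqref{eq:sandwich},
\[
-\log\mathcal Z=-\log\int e^{w-u}p\le\int(u-w)\,p\le\frac{\eta\,\cJ(p)}{2(1-a)}.
\]
Since $D(q\|p)=-\log\mathcal Z-\int(u-w)\,q$, the left side of \eqref{eq:sandwich} gives
\begin{equation}\label{eq:key}
D(q\|p)\le\frac\eta2\Big[\frac{\cJ(p)}{1-a}-(1-a)\,\cJ(q)\Big].
\end{equation}

\emph{Step 3: a lower bound on $\cJ(q)$.} First drop the negative term in \eqref{eq:key}. This gives $D(q\|p)\le\eta d/\tau=\tau^{10}d$. By (F2),
\[
W_2(q_s,p_s)\le W_2(q,p)\le2\tau^5\sqrt d .
\]
In particular $q$ and $q_s$ have second moments at most $Cd$. Now
\[
H(q)=-\int q\log p-D(q\|p),\qquad H(q_s)=-\int q_s\log p_s-D(q_s\|p_s),
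\]
and $D(q_s\|p_s)\le D(q\|p)$. Apply \eqref{eq:cross} with $\nu=\mu$ at the noise levels $t$ and $t+s$, both of which are at least $\tau$. We obtain
\[
H(q_s)-H(q)\ge-\int q_s\log p_s+\int q\log p\ge H(p_s)-H(p)-C\tau^4d .
\]
By (F3), $H(q_s)-H(q)\le\frac s2\cJ(q)$ and $H(p_s)-H(p)\ge\frac s2\cJ(p_s)$. Since $s=\tau^3$, these bounds and \eqref{eq:flat} yield
\[
\cJ(q)\ge\cJ(p_s)-C\tau d\ge\cJ(p)-C\tau d .
\]

\emph{Step 4: conclusion.} Insert the last bound in \eqref{eq:key}, and use $1/(1-a)\le1+2a$ and $a\cJ(p)\le\tau^9d$:
\[
D(q\|p)\le\frac\eta2\big[3a\,\cJ(p)+C\tau d\big]\le C\tau\eta d.\qedhere
\]
\end{proof}

\section{Proof of the representation theorem}\label{app:chain}

By translation and scaling, assume that $\mu$ is centered and $K=1$. Take $\tau,\eta,p,q$ from Lemma~\ref{lem:reg}, and let $r=\eta/2$. For $y\in\R^d$ define the density $q^y\propto e^{-U_y}$, where
\[
U_y(x)=-\log q(x)+\frac{|x-y|^2}{\eta},\qquad\frac1\eta I\preceq\nabla^2U_y\preceq\frac3\eta I .
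\]
If $V\sim q$, then $q^y$ is the conditional law of $V$ given $V+\sqrt rZ=y$. Consider the Markov chain
\[
Y_j=V_j+\sqrt r\,Z_j,\qquad V_{j+1}\sim q^{Y_j}\quad\text{given the past}.
\]
It has $q$ as a stationary law. Let $Q^j(x)$ be the law of $V_j$ when $V_0=x$.

\subsection{The chain forgets its starting point}

\begin{lemma}\label{lem:mix}
There are an integer $N\le C\tau^{-12}$, depending only on $\tau$, and a point $x_0\in\R^d$ such that
\[
W_2(Q^N(x_0),\mu)\le C\sqrt{\tau d}.
\]
\end{lemma}

\begin{proof}
Start the chain from $V_0\sim q$, so that every $V_j$ has law $q$. Put $I_j=I(V_0;V_j)$ and $\kappa=D(q\|p)$. By data processing and the capacity bound for the Gaussian channel,
\[
I_1\le I(V_0;Y_0)\le\tfrac d2\log(1+C/r).
\]
The average of $Q^j(V_0)$ is $q$, and therefore
\begin{equation}\label{eq:golden}
\E\,D\big(Q^j(V_0)\,\|\,p\big)=I_j+\kappa .
\end{equation}
Mutual information is at most the average divergence of the conditional laws from any fixed law. We choose $p_r$ as this law and apply (F2) to $p\in\cP_d(2)$:
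\[
I_{j+1}\le I(V_0;Y_j)\le\E\,D\big(Q^j(V_0)_r\,\|\,p_r\big)\le\frac{I_j+\kappa}{1+r/2}.
\]
Iterating this inequality gives
\[
I_N\le(1+r/2)^{-(N-1)}I_1+\frac{2\kappa}r .
\]
The second term is at most $C\tau d$ by Lemma~\ref{lem:reg}. Since $r=\tau^{11}/2$, the first term is at most $\tau d$ for $N=\lceil C\tau^{-12}\rceil$ with $C$ large enough.

By \eqref{eq:golden}, some $x_0$ satisfies $D(Q^N(x_0)\|p)\le C\tau d$. By (F2), $W_2(Q^N(x_0),p)\le C\sqrt{\tau d}$. Finally, $W_2(p,\mu)\le\sqrt{td}\le\sqrt{2\tau d}$.
\end{proof}

\subsection{Each step is nearly a Lipschitz function of Gaussian noise}

\begin{lemma}\label{lem:step}
For $\delta\in(0,1/2]$ there are an integer $M\le C\delta^{-3}$, depending only on $\delta$, and a map $\Phi:\R^d\times\R^{Md}\to\R^d$ such that for all $y,y',z,z'$,
\[
|\Phi(y,z)-\Phi(y',z')|\le2|y-y'|+|z-z'|,\qquad W_2\big(\operatorname{Law}\Phi(y,Z),q^y\big)\le\delta\sqrt d .
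\]
\end{lemma}

\begin{proof}
Let $\beta=\delta^2/100$, $h=\beta\eta$ and $M=\lceil\beta^{-1}\log(2/\delta)\rceil$. Let $\xi_0$ be the minimizer of $U_y$. For $z=(z_1,\dots,z_M)$ put
\[
\xi_i=\xi_{i-1}-h\nabla U_y(\xi_{i-1})+\sqrt{2h}\,z_i,\qquad\Phi(y,z)=\xi_M .
\]
By (F5) with $a=1/\eta$ and $b=3/\eta$, the Wasserstein error is at most
\[
\big[(1-\beta)^M+5\sqrt\beta\,\big]\sqrt{\eta d}\le\delta\sqrt d.
\]

The map $x\mapsto x-h\nabla U_y(x)$ is $(1-\beta)$-Lipschitz, and it depends on $y$ only through the additive term $2\beta y$. By strong convexity, $\xi_0$ is a $2$-Lipschitz function of $y$. Since $2(1-\beta)+2\beta=2$, induction shows that every $\xi_i$ is $2$-Lipschitz in $y$. For fixed $y$, Cauchy--Schwarz gives
\[
|\Phi(y,z)-\Phi(y,z')|\le\sqrt{2h}\sum_{i=1}^M(1-\beta)^{M-i}|z_i-z_i'|\le\sqrt{2h/\beta}\;|z-z'|\le|z-z'|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rep}}

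Take $N$ and $x_0$ from Lemma~\ref{lem:mix}, and take $\Phi$ from Lemma~\ref{lem:step} with $\delta=2^{-N}\sqrt\tau$. Define
\[
\tilde V_0=x_0,\qquad\tilde V_{j+1}=\Phi\big(\tilde V_j+\sqrt r\,Z_j,\ Z_j'\big),
\]
where $Z_j\in\R^d$ and $Z_j'\in\R^{Md}$ are independent standard Gaussian vectors. Then $\tilde V_N=F(Z)$, where $Z$ collects all $N(M+1)d$ Gaussian coordinates. If $\tilde V_j$ is an $L_j$-Lipschitz function of $Z$, we may take $L_0=0$ and $L_{j+1}=2L_j+2$. Hence $F$ is $2^{N+1}$-Lipschitz.

Let $e_j=W_2(\operatorname{Law}\tilde V_j,Q^j(x_0))$. Couple $\tilde V_j$ optimally with $V_j\sim Q^j(x_0)$, and use the same new noise for both. Then $\tilde V_{j+1}$ is within $2e_j$ in $L^2$ of $\Phi(V_j+\sqrt rZ_j,Z_j')$. The law of the latter is within $\delta\sqrt d$ of $Q^{j+1}(x_0)$, by Lemma~\ref{lem:step} and the convexity of $W_2^2$. So $e_{j+1}\le2e_j+\delta\sqrt d$ and $e_0=0$. It follows that $e_N\le2^N\delta\sqrt d=\sqrt{\tau d}$, and
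\[
W_2(\operatorname{Law}F(Z),\mu)\le C\sqrt{\tau d}.
\]

Choose $\tau=1/\lceil C\eps^{-2}\rceil$, so that the right side is at most $\eps\sqrt d$. Then $N\le C\eps^{-24}$, and
\[
\Lambda=\max\{2^{N+1},N(M+1)\}\le\exp(C\eps^{-24}).
\]
Adding unused coordinates makes the domain of $F$ equal to $\R^{\Lambda d}$.\qed

\section{Proofs of the estimation theorems}\label{app:est}

The estimator commutes with translations, so we may assume that $\mu$ is centered and $K=1$. Scaling to $K=1$ replaces $t$ by $t/K$ and $B$ by $B\sqrt K$.

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
\emph{Number of candidates.} The space of polynomial maps has dimension at most $d(m+1)^k$. The volumetric bound for separated sets gives, for $d\ge2$,
\[
\log L\le d(m+1)^k\log(1+4/\zeta)\le d^{\Gamma(\zeta)} .
\]

\emph{Some candidate is close to $\mu$.} Take $F$ from Theorem~\ref{thm:rep} with accuracy $\zeta$. Then $\|F\|\le(1+\zeta)\sqrt d\le2\sqrt d$. Expand $F=\sum_jF^{(j)}$ in Hermite polynomials, with $F^{(j)}$ of degree $j$. The Jacobian of $F$ has rank at most $d$ and operator norm at most $\Lambda$, so
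\[
\sum_jj\,\|F^{(j)}\|^2=\E\|\nabla F(Z)\|_{\rm HS}^2\le\Lambda^2d .
\]
Thus $\sum_{j\le k}F^{(j)}$ is within $\zeta\sqrt d$ of $F$, and it lies in the ball of radius $2\sqrt d$. By maximality of the separated set, some $P_{i_*}$ is within $2\zeta\sqrt d$ of $F$. The law of $P_{i_*}(Z)$ is then within $3\zeta\sqrt d$ of $\mu$ in $W_2$.

The projection $\Pi$ is $1$-Lipschitz, and for $X\sim\mu$ fact (F1) gives
\[
\E|X-\Pi X|\le\frac{\E|X|^4}{(R\sqrt d)^3}\le C\zeta\sqrt d.
\]
Hence $W_1(\nu^{i_*},\mu)\le C\zeta\sqrt d$.

\emph{Selection.} By (F1) and a union bound, with probability at least $1-\alpha$,
\[
\max_{j,l}\Big|\frac1n\sum_af_{jl}(X_a)-\int f_{jl}\,d\mu\Big|\le\sqrt{\frac{2\log(4L^2/\alpha)}n},\qquad|\bar X|\le\sqrt{\frac dn}+\sqrt{\frac{2\log(2/\alpha)}n}.
\]
For the second bound we used that the law of $\sqrt n\,\bar X$ lies in $\cP_d(1)$. Both right sides are at most $\zeta\sqrt d$ when $n\ge d^{\Gamma(\zeta)}\log(2/\alpha)$.

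On this event the criterion \eqref{eq:crit} satisfies $\Delta(i_*)\le C\zeta\sqrt d$. Write $\nu$ for the selected candidate. The test function attached to the pair $(\hat\imath,i_*)$ gives
\[
W_1(\nu,\nu^{i_*})\le\Delta(\hat\imath)+\Delta(i_*)\le2\Delta(i_*).
\]
Therefore $W_1(\nu,\mu)\le C\zeta\sqrt d$.

\emph{From $W_1$ to $W_2$.} Let $(Y,X)$ be a $W_1$-optimal coupling of $\nu$ and $\mu$. We have $\E|Y|^4\le R^2d\,\E|Y|^2\le4R^2d^2$ and $\E|X|^4\le Cd^2$. By H\"older's inequality,
\[
\E|X-Y|^2\le(\E|X-Y|)^{2/3}(\E|X-Y|^4)^{1/3}\le C(\zeta R)^{2/3}d=C\zeta^{4/9}d .
\]
Thus $W_2(\hat\mu,\mu)\le C\zeta^{2/9}\sqrt d+|\bar X|$. This is at most $\eps\sqrt d$ for $\zeta=c\eps^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
For (a), apply Theorem~\ref{thm:learn} with accuracy $c\eps t$. On the resulting event, $\mu$ and $\hat\mu$ have second moments at most $Cd$, and \eqref{eq:entcont} gives $|\hat H_t-H(\mu_t)|\le\eps d$.

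For (b), apply the same argument with $\eps/2$ in place of $\eps$. Assumption $(\mathcal A.2)$ gives $0\le H(\mu_t)-H(\mu)\le\eps d/2$. In the original scale,
\[
\frac{\eps t}{2K}\ge\frac{\eps^3}{8(1+KB^2)},
\]
and the factor $8$ is absorbed by the constant in $\Gamma$.
\end{proof}

\section{Proof of the lower bounds}\label{app:low}

In each part we compare a fixed law in the class with a random law. Suppose that with probability at least $0.95$ the random law belongs to the class and its entropy differs from that of the fixed law by more than $2\eps d$. An estimator with error at most $\eps d$ and confidence $2/3$ then gives a test whose two error probabilities sum to at most $2/3+0.05$. This is impossible if the two distributions of the sample are within total variation distance $1/4$.

\paragraph{Part (a).}
Let $d=2\ell$. For odd $d$, append an independent standard normal coordinate to both laws. Let $U,V$ be independent standard Gaussian vectors in $\R^\ell$, and let $G$ be an $\ell\times\ell^k$ matrix with i.i.d.\ standard normal entries. Put
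\[
\pi(u)=\frac u{\max\{|u|,\sqrt\ell/2\}},\qquad\theta=\frac1{80k^2},\qquad\Psi(u)=\theta\,G\,\pi(u)^{\otimes k}.
\]
The fixed law is that of $(U,\sqrt{1+\theta^2}\,V)$, which belongs to the class. The random law is that of $(U,V+\Psi(U))$ given $G$. Its entropy is $\frac d2\log(2\pi e)$ for every $G$. The two entropies differ by $\frac\ell2\log(1+\theta^2)\ge cd/k^4$.

Let $\|G\|_*$ be the supremum of $\langle x_0,G(x_1\otimes\dots\otimes x_k)\rangle$ over unit vectors $x_0,\dots,x_k$. For $c_i\in[-1,1]$ we have $1-\prod_ic_i\le\sum_i(1-c_i)$. Hence, for unit vectors,
\[
\big|\textstyle\bigotimes_ix_i-\bigotimes_iy_i\big|^2\le\sum_i|x_i-y_i|^2.
\]
The Sudakov--Fernique inequality now gives $\E\|G\|_*\le(k+1)\sqrt\ell$. By Markov's inequality, $\|G\|_*\le40k\sqrt\ell$ with probability at least $0.95$.

The map $\pi$ is $2/\sqrt\ell$-Lipschitz into the unit ball, on which $x\mapsto Gx^{\otimes k}$ is $k\|G\|_*$-Lipschitz. So on this event $\Psi$ is $1$-Lipschitz. The random law is then a $2$-Lipschitz image of a standard Gaussian and lies in $\cP_d(4)$. Its score is $(-U+\nabla\Psi(U)^\top V,\,-V)$, so its Fisher information is at most $3\ell\le2d$.

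Take $n=\lfloor d^{(k-2)/2}\rfloor$ and condition on the first blocks $U_1,\dots,U_n$, which have the same law in both models. Outside an event of probability $ne^{-c\ell}$, all $\pi(U_a)$ are unit vectors. Define $S_{ab}=\langle\pi(U_a),\pi(U_b)\rangle^k$. After averaging over $G$, the $\ell$ coordinates of the second blocks form independent vectors in $\R^n$ with law $N(0,I+\theta^2S)$. Under the fixed law they are $N(0,(1+\theta^2)I)$.

The matrix $E=\frac{\theta^2}{1+\theta^2}(S-I)$ has eigenvalues at least $-1/2$, and $x-\log(1+x)\le x^2$ for $x\ge-1/2$. The conditional relative entropy is therefore
\[
\frac\ell2\big[\operatorname{tr}E-\log\det(I+E)\big]\le\frac\ell2\sum_{a\ne b}S_{ab}^2 .
\]
For independent uniform unit vectors in $\R^\ell$, the $2k$th moment of the inner product is at most $(2k/\ell)^k$. So the expectation of this bound, on the event above, is at most $\ell n^2(2k/\ell)^k$, which tends to $0$ as $d\to\infty$. By Pinsker's inequality the total variation distance tends to $0$.

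\paragraph{Part (b).}
Let $I_0>0$ be the mutual information between a uniform sign and its sum with a standard normal variable. For the fixed law take $\nu$ uniform on $\{-1,1\}^d$, so that $H(\nu_1)=H(Z)+I_0d$. For the random law let $\nu$ be the empirical measure of $N=\lceil e^{I_0d/2}\rceil$ independent uniform points of $\{-1,1\}^d$. Then $H(\nu_1)\le H(Z)+\log N$, so the entropies differ by at least $I_0d/4$ for large $d$.

Conditionally on no index among the $N$ being drawn twice, the two samples have the same distribution. The total variation distance is thus at most $n^2/N$. This tends to $0$ for $n\le e^{I_0d/8}$.

\paragraph{Part (c).}
The fixed law is the standard Gaussian. Divide $\R$ into $2M$ intervals of equal Gaussian mass, grouped in consecutive pairs. In each pair, multiply the Gaussian density by $3/2$ on one randomly chosen interval and by $1/2$ on the other. The random law is the product of $d$ independent densities of this form. It lies in $\cP_d(3)$ by (F1).

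Each factor has relative entropy $\frac34\log\frac32+\frac14\log\frac12>0.13$ from the Gaussian. Its second moment tends to $1$ as $M\to\infty$, uniformly over the random choices. The entropies therefore differ by at least $d/8$ for large $M$.

The averaged likelihood ratio of the sample equals one unless two observations fall in the same pair of intervals in some coordinate. Hence the total variation distance is at most $dn^2/M$. For any $n$, this tends to $0$ as $M\to\infty$.\qed

\end{document}
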